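\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\integ}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\laurser}[1]{(\!(#1)\!)}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
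\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Prescribing the local monodromy of $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each slope $\lambda$ of the generic fiber of a deformation of a
$p$-divisible group $G_0/k$ gives a Galois representation into
$\gl_m(D_\lambda)$. Achter and Norman constructed deformations for which
the image is open, when $m=1$ and $\lambda\ne(s-1)/s$. We prescribe the
representation itself. Given any special and generic Newton polygons, we
determine exactly which representations of $\gal(k\laurser t)$, on all
slopes at once, arise from a deformation over the perfection of
$k\powser t$ of every $G_0$ with that special polygon. These
representations also occur over $k\powser t$ to any $p$-adic precision. As
a consequence we obtain a necessary and sufficient condition for large
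monodromy in any slope and multiplicity, with or without a polarization,
and we find that one parameter always suffices.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p$. For
$\lambda=r/s\in[0,1]$ in lowest terms, let $H_\lambda$ be a simple
$p$-divisible group over $k$ of slope $\lambda$, let
$D_\lambda=\End(H_\lambda)\otimes\rat$, and let $\calo_\lambda$ be the
maximal order of $D_\lambda$. Slopes are those of $F$ on the covariant
Dieudonn\'e module, and a Newton polygon of height $h$ is regarded as a
convex function on $[0,h]$. Suppose that $G$ is a $p$-divisible group over
a field $E\supset k$, with Newton polygon $\nu$, and that the side of $\nu$
of slope $\lambda$ has width $m_\lambda s$. The Galois action on the spaces
$\Hom(H_\lambda,G_{\ol E})\otimes\rat$ defines, up to conjugacy, the
\emph{monodromy}
\[
\rho=(\rho^\lambda)_\lambda:\gal(E)\longrightarrow
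J_\nu:=\prod_\lambda\gl_{m_\lambda}(D_\lambda).
\]
The $\lambda$-monodromy $\rho^\lambda$ is \emph{large} if its image is open.

Now let $G_0/k$ have Newton polygon $\nu_0$. By the polygon and the
monodromy of a deformation of $G_0$ to a local $k$-domain we mean those of
its generic fiber. The polygons which occur are those $\nu$ which have the
same endpoints as $\nu_0$ and lie on or below it \cite{oortnp,oorttexel};
we write $\nu\le\nu_0$.

Igusa \cite{igusa}, Gross \cite{gross} and Chai \cite{chai} studied the
monodromy of one-dimensional groups over $k\powser t$. Achter and Norman
\cite{an} allowed any $G_0$. They proved that if $\lambda$ is not a slope
of $G_0$, is not of the form $(s-1)/s$ with $s\ge2$, and is attainable from
$G_0$ with multiplicity one, then some deformation attains $\lambda$ with
large $\lambda$-monodromy. Their base is built from a whole Newton stratum.
Later Tian \cite{tian}, Strauch \cite{strauch} and, in general, Lau
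\cite{lau} showed that the monodromy of the \'etale part is surjective on
the $p$-rank strata of the universal deformation of a connected group.
Recently Bhatnagar \cite{bhatnagar} has shown, over $\ff_q\laurser t$, that
inertia has finite index in the monodromy of certain unit root isocrystals
near an isoclinic point. All of these results concern the image of $\rho$.
Here we ask which representations $\rho$ occur. For a single slope the
answer is as follows.

\begin{theorem}\label{thslope}
Let $G_0/k$ have Newton polygon $\nu_0$, let $\nu\le\nu_0$, and let
$\lambda$ be a slope of $\nu$ of multiplicity $m$. For deformations of
$G_0$ with polygon $\nu$, the following are equivalent.
\begin{enumerate}
\item The polygon $\nu_0$ does not meet the interior of the side of $\nu$
of slope $\lambda$.
\item Some deformation over a complete noetherian local domain has large
$\lambda$-monodromy.
\item Every continuous homomorphism
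$\gal(k\laurser t)\to\gl_m(D_\lambda)$ is a uniform limit of
$\lambda$-monodromy representations of deformations over $k\powser t$.
\item Every compact open subgroup of $\gl_m(D_\lambda)$ having a normal
pro-$p$ subgroup with finite cyclic quotient is the $\lambda$-monodromy
group of a deformation over $k\powser t$.
\end{enumerate}
\end{theorem}

The restriction in (d) is forced by the structure of $\gal(k\laurser t)$.
Condition (a) is automatic if $m=1$ and $\lambda$ is not a slope of $G_0$.
Thus in the theorem of Achter and Norman no slope need be excluded, the
base may be taken to be $k\powser t$, and the monodromy group may be taken
to be $\calo_\lambda^\times$ or any one of its open subgroups.

Our main result treats all slopes together, and allows the two polygons to
touch. Let $0=\xi_0<\xi_1<\dots$ be the abscissas of those vertices of
$\nu_0$ which lie on $\nu$, and call the intervals $[\xi_{j-1},\xi_j]$
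\emph{blocks}. If $\nu$ meets the interior of a side of $\nu_0$, then by
convexity it contains that side. So a block is either \emph{shared},
meaning that $\nu=\nu_0$ is linear on it, or a \emph{lens}, meaning that
$\nu<\nu_0$ on its interior.

\begin{definition}\label{defadm}
Let $\rho$ be a continuous representation with values in $J_\nu$.
\begin{enumerate}
\item An \emph{adapted filtration} is an increasing filtration by
subrepresentations whose $j$th graded piece has the polygon of $\nu$ on the
$j$th block, is trivial if the block is shared, and satisfies
$\prod_\lambda\nrd=1$ if the block is a lens. Thus $\rho$ has an adapted
filtration if and only if it is conjugate into a certain normal subgroup
$J_{\nu,\nu_0}$ of a parabolic subgroup of $J_\nu$.
\item Suppose the source of $\rho$ is $\gal(k\laurser t)$. Conjugate each
$\rho^\lambda$ into $\gl_{m_\lambda}(\calo_\lambda)$ and reduce it to
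$\gl_{m_\lambda}(\ff_{p^s})$. Each composition factor of each reduction is
a field $\ff_{p^{n_i}}\supset\ff_{p^s}$ on which Galois acts by a tame
character $\theta_i$. Put $e=\gcd_i(n_i)$. We call $\rho$ \emph{balanced}
if these choices can be made so that
$\prod_iN_{\ff_{p^{n_i}}/\ff_{p^e}}\theta_i=1$.
\item We call $\rho$ \emph{admissible} if it has an adapted filtration
whose graded pieces are balanced.
\end{enumerate}
\end{definition}

A representation with pro-$p$ image is always balanced. Write $\calo_K$
for the perfect closure of $k\powser t$ and $K$ for its fraction field, so
that $\gal(K)=\gal(k\laurser t)$.

\begin{theorem}\label{thmain}
Let $\nu\le\nu_0$, and let $\rho:\gal(K)\to J_\nu$ be continuous. The
following are equivalent.
\begin{enumerate}
\item $\rho$ is admissible.
\item Every $G_0/k$ with polygon $\nu_0$ has a deformation over $\calo_K$
with polygon $\nu$ and monodromy $\rho$.
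\item Some $G_0/k$ with polygon $\nu_0$ and $a$-number at most one has such
a deformation.
\end{enumerate}
If they hold then, for every $G_0$ with polygon $\nu_0$, $\rho$ is a
uniform limit of monodromy representations of deformations of $G_0$ over
$k\powser t$ with polygon $\nu$.
\end{theorem}

\begin{theorem}\label{thgroup}
Let $G_0/k$ have polygon $\nu_0$, and consider deformations with polygon
$\nu\le\nu_0$. Over any complete noetherian local domain, the monodromy
group is conjugate into $J_{\nu,\nu_0}$. Conversely, every open pro-$p$
subgroup of $J_{\nu,\nu_0}$ is the monodromy group of a deformation over
$k\powser t$.
\end{theorem}

There is also a version for principally quasi-polarized (pqp) groups, which
strengthens the second theorem of \cite{an}. For such a group the monodromy
in slope $1/2$ lies in a quaternionic unitary group
$U\subset\gl_m(D_{1/2})$.

\begin{theorem}\label{thpqp}
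Let $G_0$ be pqp and let $\nu\le\nu_0$ be symmetric. If $\lambda\ne1/2$,
then Theorem \ref{thslope} holds for pqp deformations. If $\lambda=1/2$ it
holds for pqp deformations, provided that ``large'' means open in $U$, and
that in \textup{(c)} and \textup{(d)} the group $\gl_m(D_\lambda)$ is
replaced by a suitable compact open subgroup $U_0\subset U$.
\end{theorem}

Two questions are left open. For an individual $G_0$ with $a$-number at
least two, we do not decide which unbalanced representations occur. In the
polarized case we prescribe only one slope at a time.

Like \cite{an}, we follow Oort \cite{oortnp} in describing a Dieudonn\'e
module by a noncommutative polynomial, and we study the monodromy through
one Artin--Schreier equation at a time. The special role of the levels $0$,
$1/s$ and $1$ is already visible in \cite{an}. The difference is that we
start from the Galois representation and solve for the polynomial. This is
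possible because Artin--Schreier classes over $K$ have representatives of
bounded size, an elementary case of the almost vanishing of cohomology over
deeply ramified fields \cite{tate,cg}. The first half of Theorem
\ref{thgroup} is a variant of Katz's filtration theorem \cite{katzsf}.

Section two sets up the dictionary between representations and
polynomials. Section three contains the central construction, which treats
a single lens. In section four we glue the blocks together and prove the
first three theorems, and section five deals with polarizations. The facts
we need about $K$ are collected in an appendix.

\section{Background on isocrystals}

\subsection{Isocrystals and their polynomials}\label{secpoly}

Put $W=W(K)$, $W^+=W(\calo_K)$ and $L=W[1/p]$, with Frobenius $\sigma$ and
Teichm\"uller lifts $[x]$. Let $\idm\subset\calo_K$ be the maximal ideal
and $|\cdot|$ the $t$-adic absolute value. For $a\in L^\times$ we write
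$\ol a\in K^\times$ for the residue of $p^{-\ord_pa}a$.

By the Dieudonn\'e--Manin theorem and Galois descent, an isocrystal $N$
over a perfect field containing $k$ is the direct sum of its isoclinic
parts, and is determined by its polygon and its monodromy. Every continuous
$\rho$ occurs. Subisocrystals correspond to subrepresentations, and
$\det N$ corresponds to $\prod\nrd\rho^\lambda$. We call $N$
\emph{constant} if $\rho$ is trivial, and we apply the terms of Definition
\ref{defadm} to $N$ as well as to $\rho$.

Let $A=L[F,F^{-1}]$, where $Fa=a^\sigma F$. If $N/K$ has rank $h$, a
\emph{generator} of $N$ is a vector $v$ such that
$\Delta(v):=v\wedge Fv\wedge\dots\wedge F^{h-1}v\ne0$. The
\emph{polynomial} of $v$ is the monic $\chi=\sum_{x=0}^ha_xF^{h-x}$ which
kills it. Then $N\cong N(\chi):=A/A\chi$, and the polygon of $N$ is the
lower convex hull of the points $(x,\ord_pa_x)$
\cite[Ch.~IV]{demazure}. We call $x$ the \emph{position} of $a_x$, and
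write $\chi(0)=a_h$. Subisocrystals correspond to factorizations
$\chi=\alpha\beta$ into monic polynomials: $\beta v$ generates a copy of
$N(\alpha)$, with quotient $N(\beta)$. Since
$F\Delta(v)=(-1)^h\chi(0)\Delta(v)$, the determinant of $N$ is constant if
and only if $\chi(0)\in p^\integ(W^\times)^{\sigma-1}$. For the same
reason, the polynomial $\chi'$ of a second generator $v'$ satisfies
\begin{equation}\label{eqconst}
\chi'(0)/\chi(0)=\bigl(\Delta(v')/\Delta(v)\bigr)^{\sigma-1}.
\end{equation}

Suppose the slopes of $\chi$ lie in $[0,1]$ and its polygon ends at
$(h,c)$. Put $d=h-c$ and $V=pF^{-1}$. Then $F^{-c}\chi$ is a $W$-linear
combination of $F^d,\dots,1,\dots,V^c$ whose extreme coefficients are
units. So the Dieudonn\'e module $M(\chi)$ generated by $v$ has the
\emph{standard basis} $V^cv,\dots,v,\dots,F^{d-1}v$. In this basis $F$ has
matrix
\begin{equation}\label{eqmatrix}
B_\chi\cdot\operatorname{diag}(p,\dots,p,1,\dots,1),\qquad
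B_\chi\in\gl_h(W),
\end{equation}
where each entry of $B_\chi$ is $0$, $1$, or $-\sigma^{-c}(a_x)$ divided by
a fixed power of $p$. Every Dieudonn\'e module over $K$ or $k$ with
$a$-number at most one has this form. Indeed, its local-local part is
cyclic by Nakayama's lemma, its other two parts are cyclic because the
field is infinite, and no two of these parts have a common simple quotient.

\subsection{Levels and gauges}

Relative to a polygon $\nu$, the \emph{level} of $\eta=\sum\eta_xF^{h-x}$
is $\min_x(\ord_p\eta_x-\nu(x))$. If this is at least $\ell$, the
\emph{digits} of $\eta$ of level $\ell$ are the residues of
$p^{-\nu(x)-\ell}\eta_x$, at those positions $x$ for which
$\nu(x)+\ell\in\integ$. At other positions we read the digit as zero.
Perturbations of a polynomial are measured relative to its own polygon.

\begin{lemma}\label{lemproduct}
Let $\chi=\psi_1\cdots\psi_n$, where $\psi_i$ is monic of degree $h_i$ and
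all its slopes are smaller than all those of $\psi_{i+1}$. Put
$x_i=h_1+\dots+h_i$ and $u_i=\prod_{j\le i}\ol{\psi_j(0)}$.
\begin{enumerate}
\item For $0\le y\le h_i$, the digit of level zero of $\chi$ at $x_{i-1}+y$
is $u_{i-1}$ times that of $\psi_i$ at $y$.
\item Add to $\psi_i$ a polynomial of degree $<h_i$ and level $\ge\ell>0$,
with digits $\eta_y$. Then $\chi$ changes at level $\ge\ell$. The digit of
the change at $x$ is $0$ if $x\le x_{i-1}$; it is $u_{i-1}\eta_y$ if
$x=x_{i-1}+y\le x_i$; and it is $\eta_{h_i}/\ol{\psi_i(0)}$ times the digit
of level zero of $\chi$ at $x$ if $x>x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, a product of terms in positions $y_1,\dots,y_n$ has level at
least the sum of their levels. Equality holds exactly when
$(y_1,\dots,y_n)$ has the form $(h_1,\dots,h_{j-1},y,0,\dots,0)$.
\end{proof}

Now let $N$ be isoclinic of slope $\lambda=r/s$ and rank $n=ms$, and put
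$\tau=p^{-r}F^s$. A \emph{gauge} on $N$ is a valuation $w$ of the
$L$-vector space $N$, with values in $\frac1s\integ$, such that
$w(Fx)=w(x)+\lambda$. Its graded pieces $E_\ell$ are $m$-dimensional
$K$-vector spaces on which $\tau$ acts bijectively. Under descent, gauges
correspond to Galois stable $\calo_\lambda$-lattices, and the reduction of
such a lattice is $(E_0\otimes\ol K)^{\tau=1}$.

A generator $v$ with polynomial $\psi$ defines the gauge
\[
w\Bigl(\sum_{j<n}c_jF^jv\Bigr)=\min_j(\ord_pc_j+\lambda j),
\]
together with a basis of each $E_\ell$. Its class $\ol v$ generates $E_0$
over $K[\tau]$, and the coefficients of the monic annihilator
$f\in K[\tau]$ of $\ol v$ are the digits of level zero of $\psi$.
Conversely, given a gauge, any lift of a generator of $E_0$ is a generator
of $N$ which defines that gauge.

To \emph{move} $v$ at level $\ell>0$ is to replace it by $v+b$, where
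$w(b)\ge\ell$. This changes neither the gauge nor $f$. The \emph{size} of
the move is the largest absolute value of a coordinate of
$\ol b\in E_\ell$.

\begin{lemma}\label{lemmove}
A move at level $\ell\in\frac1s\integ$ changes $\psi$ at level $\ge\ell$.
The $m$ digits of the change, at positions in $(0,n]$, are $\phi(\ol b)$,
where $\phi$ is a matrix over $K[\sigma^{\pm1}]$ which has finite kernel
and depends only on $f$ and $\ell\bmod\integ$. In particular these digits
can be prescribed, up to an error bounded in terms of $f$ alone.
\end{lemma}

\begin{proof}
If $\psi+\eta$ is the polynomial of $v+b$, then $\eta(v+b)=-\psi b$. So the
digits of $\eta$ are the coordinates of $-f\ol b$. The kernel of $f$ is
finite because $E_\ell\otimes\ol K$ has a $\tau$-fixed basis. Now apply
Lemma \ref{lembounded}.
\end{proof}

\subsection{The tame condition}

\begin{lemma}\label{lembalanced}
An isocrystal over $K$ is balanced if and only if its isoclinic parts have
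generators whose polynomials $\psi_i$ satisfy
$\sum_i\ord_t\ol{\psi_i(0)}=0$.
\end{lemma}

\begin{proof}
Let $E$ be an $m$-dimensional $K$-space with a bijective $\sigma^s$-linear
map $\tau$, and put $q=p^s$. Let $S(E)\subset\integ[1/p]$ be the set of
values $\ord_tf(0)$, where $f$ runs over the monic annihilators of
generators of $E$. Multiplying a generator by $z$ adds $(q^m-1)\ord_tz$ to
this value.

Suppose $E$ is simple, and let $b=\ord_tf(0)$. The roots of the additive
polynomial $f(\sigma^s)$ form the dual of $(E\otimes\ol K)^{\tau=1}$. By
irreducibility all the nonzero roots have the same valuation, namely
$b/(q^m-1)$. Taking leading terms identifies the space of roots with
$\ff_{q^m}$, on which Galois acts by the Kummer character of
$t^{b/(q^m-1)}$. Conversely, that representation is the space of roots of
$\sigma^{sm}-t^b$. So $S(E)$ consists of those $b$ for which the inverse of
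this Kummer character is a possible choice of $\theta_i$ in Definition
\ref{defadm}. The norm of the character to a subfield $\ff_{p^e}$ is the
Kummer character of $t^{b/(p^e-1)}$.

Next we show that $S(E)=S(E')+S(E/E')$ for a submodule $E'$ of dimension
$m'$. One inclusion follows by factoring $f$. For the other, let $v'$ and
$v''$ generate $E'$ and $E/E'$, with annihilators $f'$ and $f''$. By Lemma
\ref{lembounded}, for each $z\in K$ there is a lift $v$ of $v''$ with
$f''v=zv'+O(1)$. If $z$ is large then $z^{-1}f''v$ is close to $v'$. Hence
$v$ is a generator, and its value is
$\ord_tf'(0)+\ord_tf''(0)+(q^{m'}-1)\ord_tz$. Take $\ord_tz$ divisible by
$q^m-1$, and rescale $v$ to remove the last term.

For given gauges, the possible values of $\sum\ord_t\ol{\psi_i(0)}$
therefore form the sum of the sets $S$ over all composition factors. The
lemma follows because $\sum_i(p^{n_i}-1)\integ=(p^e-1)\integ$.
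\end{proof}

\section{A special case}

This section treats a single lens. We show that a balanced isocrystal with
constant determinant has generators whose polynomials come as close as we
like to a given polynomial with higher Newton polygon.

\begin{proposition}\label{proplens}
Let $N/K$ be balanced, with constant determinant and with polygon $\nu$ of
height $h$ and slopes in $[0,1]$. Let $\chi_0\in W[F]$ be monic, and
suppose that its polygon has the same endpoints as $\nu$ and lies strictly
above $\nu$ on $(0,h)$. Assume that $\det N(\chi_0)$ is constant and that
$\ord_t\ol{\chi_0(0)}\in(p^{h!}-1)\integ[1/p]$. Then for every
$\delta\in W^+\setminus pW^+$ there is a monic $\chi$ of degree $h$ with
\[
N(\chi)\cong N,\qquad\chi-\chi_0\in\delta W^+[F].
\]
Moreover, $\chi$ is a product of polynomials of generators of the isoclinic
parts of $N$, and the gauges of these generators do not depend on $\delta$.
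\end{proposition}

The idea is to correct $\chi$ one level at a time. Lemma \ref{lemmove}
leaves an error which is bounded independently of the level, and a
preliminary rescaling makes all such errors small. The rescaling has no
effect on the constant term, which therefore needs separate attention.

\subsection{The constant term}

Let $v$ generate an isoclinic isocrystal of slope $\lambda=r/s$ and rank
$n$, with polynomial $\psi=\sum a_yF^{n-y}$. Let $\psi'$ be the polynomial
of $v+b$, and let $\ell\ge1$ be an integer. We say that $b$ has
\emph{effect} $u\in K$ if
$\psi'(0)/\psi(0)\equiv1+p^\ell[u]\bmod p^{\ell+1}$.

\begin{lemma}\label{lemeffect}
\textup{(a)} If $w(b)\ge\ell$, then the effect of $b$ lies in
$(\sigma^s-1)K$.

\textup{(b)} Suppose either that $\epsilon=0$ and $a=s$, or that $s\ge3$,
$\epsilon=1/s$, $0<a<s$ and $ar\equiv-1\bmod s$. Let $\gamma$ be the
residue of $p^{-\lambda a-\epsilon}a_a$. Then
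$b=p^{\ell-\epsilon-\lambda a}[z]F^av$ is a move at level $\ell-\epsilon$
with effect $(1-\sigma^a)(\gamma z^{p^{n-a}})$.
\end{lemma}

\begin{proof}
Let $X$ be the linear map with $X(F^jv)=F^jb$ for $0\le j<n$. Put
$\epsilon=0$ in case (a). Then $X$ raises $w$ by at least $\ell-\epsilon$,
and $2(\ell-\epsilon)>\ell$. Therefore
\[
\Delta(v+b)/\Delta(v)=\det(1+X)\equiv1+\tr X\bmod p^{\ell+1}.
\]
By \eqref{eqconst}, the effect is obtained by applying $\sigma-1$ to the
residue of $p^{-\ell}\tr X$.

In case (a), let $c_j$ be the coefficient of $\tau^j\ol v$ in the class of
$p^{-\ell}\tau^jb$. For $0\le i<s$, the diagonal entry of $p^{-\ell}X$ at
$F^{js+i}v$ reduces to $\sigma^ic_j$. So the residue of the trace is
$(1+\sigma+\dots+\sigma^{s-1})\sum c_j$.

In case (b) we need the coefficient of $F^jv$ in $F^{j+a}v$. It vanishes if
$j+a<n$. Otherwise, repeated use of $\psi v=0$ shows that it is
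$-\sigma^{j+a-n}(a_a)$, plus signed products of conjugates of two or more
coefficients $a_y$ whose indices add up to $a$. Each such index satisfies
$0<y<s$, so that $\ord_pa_y\ge\lambda y+1/s$. These products have valuation
greater than $\lambda a+\epsilon$ and may be ignored. The residue of the
trace is thus $-(1+\sigma+\dots+\sigma^{a-1})(\gamma z^{p^{n-a}})$.
\end{proof}

\subsection{Construction of a polynomial}

\begin{proof}[Proof of Proposition \ref{proplens}]
Let $N_1,\dots,N_n$ be the isoclinic parts of $N$, with increasing slopes
$r_i/s_i$ and ranks $h_i=m_is_i$, and put $x_i=h_1+\dots+h_i$. We have
$n\ge2$, because $\nu$ lies strictly below a convex polygon. Choose
generators $v_i$, with polynomials $\psi_i$, as in Lemma
\ref{lembalanced}. The digit of level zero of $\psi_i$ at $s_i$ vanishes
only if
\[
\ol v_i\wedge\dots\wedge\tau^{m_i-2}\ol v_i\wedge\tau^{m_i}\ol v_i=0.
\]
A $\tau$-fixed basis over $\ol K$ shows that this is a nontrivial
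polynomial condition on $\ol v_i$. After a $t$-adically small change of
$\ol v_i$, we may assume that this digit is nonzero. From now on the $v_i$
are changed only by moves. All implied constants depend only on the digits
of level zero of the $\psi_i$.

\emph{Rescaling.} Let $z_i\in K^\times$. The polynomial $\tilde\psi_i$ of
$[z_i]v_i$ is obtained from $\psi_i$ by multiplying the coefficient in
position $y$ by $[z_i]^{p^{h_i}-p^{h_i-y}}$. Put
$\chi=\tilde\psi_1\cdots\tilde\psi_n$, so that $N(\chi)\cong N$. For
$x=x_{i-1}+y$ with $0<y\le h_i$, put
\[
\kappa_x=z_1^{p^{h_1}-1}\cdots z_{i-1}^{p^{h_{i-1}}-1}\,
z_i^{p^{h_i}-p^{h_i-y}}.
\]
Take $z_i=1$ for $1<i<n$. The element
$\ol{\chi_0(0)}/\prod\ol{\psi_i(0)}$ is a $(p^{h_1}-1)$th power, by our
assumptions on valuations. So we can choose $z_1$ and $z_n$, with $z_1$
arbitrarily small, such that $\kappa_h$ equals this element. Then
$\ol{\chi(0)}=\ol{\chi_0(0)}$. As $z_1\to0$ we have $z_n\to\infty$, and
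$\kappa_x\to0$ for all $0<x<h$; on the last side this is because
$\kappa_x=\kappa_hz_n^{1-p^{h-x}}$.

\emph{The induction.} Let $\calb$ be the group of polynomials with
coefficients in $\delta W^+$ which are supported in positions $0<x<h$. We
measure levels relative to $\nu$, so that they run through
$\bigcup_i\frac1{s_i}\integ$. We show by induction on $\ell\ge0$ that,
after suitable moves, $\chi-\chi_0$ is congruent modulo $\calb$ to an
\emph{error} of level $\ge\ell$.

A digit of the error at $0<x<h$ can be absorbed into $\calb$ as soon as its
absolute value is at most $|\ol\delta|$. We fix $z_1$ so small that this
applies to all the quantities $O(\kappa_x)$ below. By Lemma
\ref{lemproduct}(a), this disposes of level zero.

Let $\ell>0$. By Lemmas \ref{lemproduct}(b) and \ref{lemmove}, we can move
$v_1,\dots,v_n$ at level $\ell$, in that order, so that the digit of the
error at every $x\in(0,h]$ becomes $O(\kappa_x)$. Call this a \emph{sweep}.
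If $\ell\notin\integ$ there is no digit at $h$, and a sweep completes the
inductive step. The same lemmas show that a move of size $O(1)$ changes the
digits of its own level by $O(\kappa_x)$.

Put $e=\gcd_i(s_i)$, and let $s=s_j$ be the largest $s_i$. If $e>1$ then
$s\ge3$, since only one slope in $[0,1]$ has denominator $2$. In this case
we take a precaution after the sweep at level $1/s$. Let $a$ and $\gamma$
be attached to $\psi_j$ and $\epsilon=1/s$ as in Lemma
\ref{lemeffect}(b). By Lemma \ref{lemmove}, some fixed move at level $1/s$
changes $\gamma$ by an element of absolute value greater than one. Making
this move if necessary, we arrange that $|\gamma|\ge1$. All later moves
have level greater than $1/s$, and leave $\gamma$ unchanged.

\emph{Integer levels.} Let $\ell\ge1$ be an integer, and write
$\chi(0)/\chi_0(0)\equiv1+p^\ell[u]\bmod p^{\ell+1}$. We must also achieve
$u=0$. Both determinants are constant, so this ratio is $y^{\sigma-1}$ for
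some $y\in W^\times$. After multiplying $y$ by an element of
$\integ_p^\times$ we have $y\equiv1\bmod p^\ell$. Hence $u\in(\sigma-1)K$.

We first arrange that $u\in(\sigma^e-1)K$. Suppose $e>1$. Since
$\gcd(a,s)=1$, we have $(\sigma-1)K=(\sigma^a-1)K+(\sigma^s-1)K$. By Lemma
\ref{lembounded}, there is a $c=O(1)$ with
$u\in(\sigma^a-1)c+(\sigma^s-1)K$. Move $v_j$ as in Lemma
\ref{lemeffect}(b), with $\epsilon=1/s$ and $\gamma z^{p^{h_j-a}}=c$. This
puts $u$ in $(\sigma^s-1)K$. The move has size $O(1)$, because
$|\gamma|\ge1$, so the error which it creates at level $\ell-1/s$ is
absorbed into $\calb$. Since $s$ is the largest denominator, there is no
level between $\ell-1/s$ and $\ell$. So the error again has level
$\ge\ell$.

Now sweep at level $\ell$. Then $u=O(1)$, and by Lemma \ref{lemeffect}(a)
we still have $u=(\sigma^e-1)c'$ for some $c'$. Necessarily $c'=O(1)$. In
$\ff_p[\sigma]$, the polynomials $\sigma^{s_i}-1$ generate the ideal
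$(\sigma^e-1)$, so $u=\sum_i(\sigma^{s_i}-1)c_i$ with $c_i=O(1)$. The
digit of level zero of $\psi_i$ at $s_i$ is nonzero. Lemma
\ref{lemeffect}(b), with $\epsilon=0$, therefore gives a move of $v_i$ at
level $\ell$ which has size $O(1)$ and effect $(1-\sigma^{s_i})c_i$. After
these moves $u=0$, and the other digits of the error are still
$O(\kappa_x)$. This completes the induction.

The levels of the moves tend to infinity, so the $v_i$ converge
$p$-adically to generators. Since $\calb$ is $p$-adically closed, in the
limit $\chi-\chi_0\in\calb$.
\end{proof}

\section{Main result}

We now prove Theorems \ref{thslope}, \ref{thmain} and \ref{thgroup}. Lemmas
\ref{lemadapted} and \ref{lemnecessary} establish the necessary conditions.
Lemma \ref{lemglue} passes from one block to several, and Lemma
\ref{lemdescend} returns from $\calo_K$ to a power series ring.

Besides the results above we use three known theorems. The Dieudonn\'e
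functor is an equivalence over a perfect valuation ring \cite{berthelot}.
Over $k\powser u$ it is an equivalence with Dieudonn\'e modules over
$W(k)\powser u$ equipped with a compatible, topologically quasi-nilpotent
connection \cite{dejong}. Finally, every $G_0$ has a deformation with
polygon $\nu_0$ and generic $a$-number at most one, which may be taken to
be pqp if $G_0$ is \cite[\S2 and Cor.~3.10]{oorttexel}. By restricting to
an arc, we may assume that the base of this deformation is $k\powser t$.

\subsection{Constraints on the monodromy}

\begin{lemma}\label{lemadapted}
Let $G$ be a deformation of $G_0$ with polygon $\nu$ over a complete
noetherian local domain $R$. Then its isocrystal $N$ over the perfect
closure $E$ of $\Frac R$ has an adapted filtration. The steps of this
filtration have Pl\"ucker coordinates in
$\mathcal W=\bigcup_mW(R^{1/p^m})[1/p]$.
\end{lemma}

\begin{proof}
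We begin with a lifting statement. Let $\Phi=B\sigma^n$, with $n\ge1$ and
$B\in M_d(\mathcal W)$, have nonnegative slopes over $E$. We claim that a
vector $\omega_0\in W(k)[1/p]^d$ which is fixed by the special fiber of
$\Phi$ has a unique fixed lift in $\mathcal W^d$, namely
$\lim_i\Phi^{ai}\omega_0$ for any large $a$.

Choose $c$ so that every $p^c\Phi^i$ preserves $W(E)^d$, and let $a>c$.
Choose $R'=R^{1/p^m}$ so that the matrix of $p^c\Phi^a$ has entries in
$W(R'^{p^c})$. Division by $p^c$ shifts Witt components and extracts their
$p^c$th roots. Hence, for any ideal $I\subseteq R'$,
\[
y\in W(I)^d\text{ and }\Phi^ay\in W(E)^d
\quad\Longrightarrow\quad\Phi^ay\in W(I^p)^d.
\]
After multiplication by a power of $p$, all iterates of any given vector
are integral. Taking $y=\Phi^a\omega_0-\omega_0$, we see that
$\Phi^{ai}\omega_0$ converges componentwise to a $\Phi^a$-fixed lift.
Taking for $y$ the difference of two such lifts gives uniqueness, and
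uniqueness shows that the lift is fixed by $\Phi$.

Evaluating the Dieudonn\'e crystal on $W(R)$ gives a matrix over $W(R)$ for
$F$. Apply the claim to $p^{-\nu(\xi_j)}F$ on $\bigwedge^{\xi_j}N$. For
$\omega_0$ take a fixed vector $\omega_{0,j}$ which spans the determinant
of the step of rank $\xi_j$ in the slope filtration of the special fiber.
Pl\"ucker and incidence relations pass to the limit, so the lifts
$\omega_j$ define a flag of subisocrystals $N^j$. The determinant of $N^j$
is constant of slope $\nu(\xi_j)$. This is the least possible slope, so the
polygon of $N^j$ is $\nu|_{[0,\xi_j]}$.

Suppose the $j$th block is shared, with slope $r/s$. Apply the claim to
$p^{-s\nu(\xi_{j-1})-r}F^s$ and the vectors $\omega_{0,j-1}\wedge y$, where
$y$ runs over the $\tau$-fixed vectors of the special fiber. By the
incidence relations, the lifts lie in $\omega_{j-1}\wedge N^j$. Hence the
$\tau$-fixed vectors of $N^j/N^{j-1}$ have dimension $\xi_j-\xi_{j-1}$ over
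$\rat_{p^s}$, and this quotient is constant.
\end{proof}

\begin{lemma}\label{lemnecessary}
If $G_0$ has $a$-number at most one, then every deformation of $G_0$ over
$\calo_K$ has admissible monodromy.
\end{lemma}

\begin{proof}
Lift a generator of the Dieudonn\'e module $M(\chi_0)$ of $G_0$. The
standard basis lifts to a basis, so the polynomial $\chi$ of the lift lies
in $W^+[F]$ and reduces to $\chi_0$. Let $x=\xi_1$, and let
$\chi_0=\alpha_0\beta_0$ be the factorization, with $\deg\alpha_0=x$, which
comes from the slope filtration.

We lift this to $\chi=\alpha\beta$, where $\alpha,\beta\in W^+[F]$ are
monic and have level $\ge0$ relative to the two pieces of $\nu$. Proceed
one level at a time. At each level the digits of $\alpha$ and $\beta$ must
satisfy a square system of polynomial equations over $\calo_K$, and those
of $\alpha_0$ and $\beta_0$ solve it modulo $\idm$. The digit of $\alpha$
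at $y$ enters only the equations at positions $\ge y$, and it enters the
equation at $y$ with coefficient $1$. The digit of $\beta$ at $y$ enters
only through its $p$th power, except in its product with $\ol{\alpha(0)}$,
which is in position $x+y$. So the Jacobian is triangular, with diagonal
entries $1$ and $\ol{\alpha(0)}$. These are nonzero modulo $\idm$, and
Hensel's lemma applies. As $\ord_p\alpha(0)=\nu(x)$, the polygon of
$\alpha$ is $\nu|_{[0,x]}$.

Repeating this, we factor $\chi$ over $W^+$ according to the blocks. The
constant term of each factor is a power of $p$ times a unit of $W^+$. Such
a unit lies in $(W^\times)^{\sigma-1}$, because $\calo_K$ is strictly
henselian. So each graded piece has constant determinant, and it is
balanced by Lemma \ref{lembalanced}. For a shared block with generator $v$,
the map $\tau$ is bijective on the $W^+$-lattice with basis
$p^{-\lfloor\lambda i\rfloor}F^iv$. This lattice therefore has a
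$\tau$-fixed basis, and the graded piece is constant.
\end{proof}

\subsection{Extensions}

Let $W^\circ\subset W$ be the localization of $W^+$ at the prime $(p)$. We
give it the topology in which the sets $\delta W^+$, for
$\delta\in W^+\setminus pW^+$, form a basis of neighborhoods of zero. The
ring operations, $\sigma^{\pm1}$, inversion of units, division by $p$ on
$pW^\circ$, and reduction to $K$ are all continuous.

Say that $N$ \emph{degenerates to} a monic $\chi_0\in W^\circ[F]$ if their
polygons have the same endpoints and every neighborhood of $\chi_0$
contains the polynomial of a generator of $N$.

\begin{lemma}\label{lemglue}
Let $0\to N'\to N\to N''\to0$ be exact, where the slopes of $N'$ lie in
$[0,\lambda]$ and those of $N''$ lie in $[\lambda,1]$. Suppose that $N'$
and $N''$ degenerate to $\alpha_0$ and $\beta_0$, and that every slope of
$\alpha_0$ is smaller than every slope of $\beta_0$. Then $N$ degenerates
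to $\alpha_0\beta_0$.
\end{lemma}

\begin{proof}
Let $v'$ and $v''$ be generators whose polynomials $\alpha$ and $\beta$, of
degrees $n'$ and $n''$, are close to $\alpha_0$ and $\beta_0$. Let
$A^-\subset A$ be the ring of sums $\sum_{j\ge0}q_jF^{-j}$ with
$\ord_pq_j\ge\lambda j$. Since the slopes of $\alpha$ are at most
$\lambda$, the module $\call=A^-v'$ has the $W$-basis
$p^{\lceil\lambda j\rceil}F^{-j}v'$, $0\le j<n'$. Since those of $\beta$
are at least $\lambda$, we have $\beta F^{-n''}=1-\Psi$ with $\Psi\in A^-$.
In our basis $\Psi$ acts on $\call$ as $\sum_{j\ge1}C_j\sigma^{-j}$, where
the matrices $C_j$ depend continuously on $(\alpha,\beta)$.

At $(\alpha_0,\beta_0)$ this operator is $p$-adically topologically
nilpotent, by the hypothesis on slopes. So there some power $\Psi^a$
vanishes modulo $p$. Fix $\delta\in W^+\setminus pW^+$ with
$|\ol\delta|<1$. For $(\alpha,\beta)$ close enough to $(\alpha_0,\beta_0)$,
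the sup norm on $\call/p\call=K^{n'}$ satisfies
\[
\|\Psi^ax\|\le|\ol\delta|\max(1,\|x\|)^{1/p}.
\]
Now $x\equiv\Psi^ix$ modulo the image of $1-\Psi$, so every class in the
cokernel has a representative of norm at most $|\ol\delta|$. By $p$-adic
approximation,
\begin{equation}\label{eqglue}
\call=(1-\Psi)\call+(\delta W^+)^{n'}.
\end{equation}

Lift $v''$ to $\tilde v\in N$, and choose $i$ with
$p^i\beta\tilde v\in\call$. Write $p^i\beta\tilde v-v'=(1-\Psi)y+b$ as in
\eqref{eqglue}. Then $v=p^i\tilde v-F^{-n''}y$ lifts the generator
$p^iv''$, and $\beta v=v'+b$. It remains to show that $v'+b$ is a generator
of $N'$ whose polynomial $\tilde\alpha$ is close to $\alpha_0$, for then
$v$ generates $N$ and has polynomial $\tilde\alpha\beta$.

Define a valuation on $N'$ by
$w(\sum_{0\le j<n'}c_jF^jv')=\min(\ord_pc_j+\lambda j)$. The relation
$\alpha v'=0$ and descending induction give $w(F^jv')\ge\lambda j$ for all
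$j<n'$. Since $v'+b\in A^-v'$, it follows that
$w(F^j(v'+b))\ge\lambda j$ for $0\le j<n'$. Hence
$\Delta(v'+b)/\Delta(v')$ lies in $W$. This ratio is a continuous function
of $\alpha$ and the coordinates of $b$, and it equals $1$ at $b=0$. So it
is a unit close to $1$ if $\delta W^+$ is small and $\alpha$ is close to
$\alpha_0$. By Cramer's rule $\tilde\alpha$ is then close to $\alpha_0$.
\end{proof}

\subsection{Descent to a power series ring}

\begin{lemma}\label{lemdescend}
There is a constant $c$, depending only on $h$, with the following
property. Let $G_1$ be a deformation of $G_0$ over $k\powser t$, with
Dieudonn\'e module $(M_1,F)$ over $\calo_K$. Let $n>2c+1$, and let
$g\in\gl(M_1\otimes W)$ be congruent to $1$ modulo $W(\idm)+p^nW$. Then
$G_0$ has a deformation, over some $k\powser{t^{1/p^m}}$, whose Dieudonn\'e
module over $\ol K$ is isomorphic to $(M_1\otimes W(\ol K),gF)$ by a map
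which is Galois equivariant modulo $p^{n-c}$. If $G_1$ is pqp and $g$ is
symplectic, then the deformation may be taken pqp and the map isometric.
\end{lemma}

\begin{proof}
Put $u=t^{1/p^m}$, and embed $S=W(k)\powser u$ in $W^+$ by $u\mapsto[u]$.
As $m$ grows, the rings $S/p^n$ exhaust $W^+/p^n$. Let $\mathcal M$ be the
Dieudonn\'e module of $G_1$ over $S$. For large $m$ there is a
$g'\in\gl(\mathcal M)$ with $g'\equiv g\bmod p^n$ and $g'\equiv1\bmod u$.
Let $C$ be the matrix of $g'F$. A compatible connection on
$(\mathcal M,g'F,Vg'^{-1})$ is a matrix $\Theta$ over $S$ with
\[
\Theta=-\frac{dC}{du}C^{-1}+u^{p-1}C\,\Theta^\sigma\,(pC^{-1}).
\]
The first term on the right is integral when $g'=1$, and hence for every
$g'$. So $u$-adic iteration gives a unique solution. It is topologically
quasi-nilpotent, because $F$ and $V$ exhibit $\mathcal M/p$ as an extension
of two subquotients of a Frobenius pullback. By \cite{dejong} we obtain a
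deformation of $G_0$.

Put $M=(M_1\otimes W(\ol K),gF)$, and let $\varphi$ be the Frobenius of
$\End(M)[1/p]$. By the Dieudonn\'e--Manin theorem, $(1-\varphi)\End(M)$
contains $p^c\End(M)$ for some $c$. We may take $c$ to depend only on $h$,
since $M$ is related to a standard module by an isogeny of bounded degree
\cite{manin}. Successive approximation, as in \cite{vasiu}, now gives
$y\equiv1\bmod p^{n-c}$ with $g'g^{-1}=y\varphi(y)^{-1}$. This $y$ is the
required isomorphism.

In the pqp case we can choose $g'$ symplectic, because $\Sp$ is smooth. The
pairing is horizontal by uniqueness of the connection. After increasing
$c$, the last step can be carried out with exponentials of elements of the
symplectic Lie algebra.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thmain}]
Every polygon is that of some $M(\chi_0)$ over $k$, so (b) implies (c).
Lemma \ref{lemnecessary} shows that (c) implies (a).

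Assume (a), and let $N$ be the isocrystal of $\rho$. Choose a deformation
$G_1$ of $G_0$ over $k\powser t$ with polygon $\nu_0$ and generic
$a$-number at most one, and let $M_1$ be its Dieudonn\'e module over
$\calo_K$. To generate $M_1\otimes W$ is a nonempty Zariski open condition
modulo $p$, so some $v\in M_1$ does so. The associated standard basis is a
basis of $M_1\otimes W^\circ$, and the polynomial $\chi_0$ of $v$ lies in
$W^\circ[F]$.

By Lemma \ref{lemadapted}, applied with $\nu=\nu_0$, the isocrystal
$N(\chi_0)$ is constant and its slope filtration is defined over
$\Frac W^+$. So $\chi_0=\chi_0^{(1)}\chi_0^{(2)}\cdots$ in $W^\circ[F]$,
with one factor for each block. After pulling $G_1$ back along
$t\mapsto t^{p^{h!}-1}$, we may assume that the constant terms of the
factors satisfy the valuation hypothesis of Proposition \ref{proplens}.

The $j$th graded piece of $N$ degenerates to $\chi_0^{(j)}$. For a lens
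this is Proposition \ref{proplens}, and for a shared block the piece is
isomorphic to $N(\chi_0^{(j)})$. The $\xi_j$ are vertices of $\nu_0$, so
Lemma \ref{lemglue} and induction show that $N$ degenerates to $\chi_0$.

Take $\chi$ close to $\chi_0$ with $N(\chi)\cong N$, and identify $M(\chi)$
with $M_1\otimes W$ by means of the standard bases. By \eqref{eqmatrix},
its Frobenius is $gF$, where $g=B_\chi B_{\chi_0}^{-1}$ is close to $1$ in
$\gl(M_1\otimes W^\circ)$. We may thus assume that
$g\in1+[t]\End(M_1)$. Then $(M_1,gF,Vg^{-1})$ is a Dieudonn\'e module over
$\calo_K$ with the same special fiber as $M_1$ and with generic isocrystal
$N$. By \cite{berthelot}, this proves (b).

Lemma \ref{lemdescend} applies to this $g$ for all large $n$. So $\rho$ is
a uniform limit of monodromy representations of deformations over the rings
$k\powser{t^{1/p^m}}$. By Lemma \ref{lemreparam}, these rings may be
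replaced by $k\powser t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgroup}]
The first assertion is Lemma \ref{lemadapted}. Let
$\Gamma\subset J_{\nu,\nu_0}$ be open and pro-$p$. By Lemma
\ref{lemfrattini} there is a surjection $\rho:\gal(K)\to\Gamma$. It is
admissible, and so it is a limit of monodromy representations $\rho_n$ over
$k\powser t$. Each $\rho_n$ takes values in some
$g_nJ_{\nu,\nu_0}g_n^{-1}$.

The group $J_{\nu,\nu_0}$ is normal in a parabolic subgroup $P$, and
$J_\nu/P$ is compact. Every limit point of the cosets $g_nP$ is fixed by
$\Gamma$. But $\Gamma$ contains an open subgroup of the unipotent radical
of $P$, and the only coset fixed by such a subgroup is $P$. So we may take
$g_n\to1$. Then $g_n^{-1}\rho_ng_n$ takes values in $J_{\nu,\nu_0}$ and
tends to $\rho$. For large $n$ its image is contained in $\Gamma$, and by
Lemma \ref{lemfrattini} it is equal to $\Gamma$.
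\end{proof}

\begin{proof}[Proof of Theorem \ref{thslope}]
Assume (a), and let $N_\lambda$ be the isocrystal of a given homomorphism
to $\gl_m(D_\lambda)$. The side of slope $\lambda$ lies in a lens, and on
this lens $\nu$ has at least one other slope. Let $\psi$ be the polynomial
of a generator of $N_\lambda$. For the other slopes of the lens choose
polynomials $F^{h_i}+c_i$, with the appropriate degrees and slopes, such
that $\psi(0)\prod c_i$ is a power of $p$. The direct sum of $N_\lambda$
and the corresponding isocrystals has constant determinant, and it is
balanced by Lemma \ref{lembalanced}. Adding constant isocrystals for the
other blocks gives an admissible isocrystal whose part of slope $\lambda$
is $N_\lambda$. So Theorem \ref{thmain} gives (c).

Lemma \ref{lemfrattini} shows that (c) implies (d), and (d) clearly implies
(b). If (a) fails, then either the side is a shared block or some $\xi_j$
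lies under its interior. By Lemma \ref{lemadapted}, $\rho^\lambda$ is then
always trivial or reducible, so (b) fails.
\end{proof}

\section{Polarizations}

A principal quasi-polarization gives a perfect alternating pairing on the
Dieudonn\'e module, with $\ang{Fx,Fy}=p\ang{x,y}^\sigma$. We write $h=2g$.
In this section a sequence in $W$ is said to converge if each Witt
component converges $t$-adically.

\subsection{Symmetric polynomials}\label{secsym}

Let $*$ be the anti-involution of $A$ which fixes $L$ and sends $F$ to $V$.
An element fixed by $*$ has the form
$\chi=c_0+\sum_{j=1}^g(c_jF^j+V^jc_j)$, and we call it \emph{symmetric}.
The coefficient of $F^{g-x}$ has position $x$. We call $\chi$
\emph{principal} if all $c_j\in W$ and $c_g\in W^\times$. A vector $v$ in a
polarized isocrystal of rank $2g$ is \emph{special} if $\ang{v,F^jv}=0$ for
$0<j<g$ and $\ang{v,F^gv}\ne0$. A special vector is a generator, as the
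Gram matrix of its iterates shows.

Special generators correspond to symmetric polynomials. To see this,
consider the formal series
\[
H(x,y)=\sum_{j\in\integ}p^{-j}\ang{x,F^jy}F^j.
\]
It satisfies $H(Px,Qy)=PH(x,y)Q^*$ and $H(y,x)=-H(x,y)^*$. If $v$ is
special then $H(v,v)=H_+-H_+^*$, where $H_+$ begins in degree $g$. Let
$\chi\ne0$ kill $v$ and be supported in degrees $[-g,g]$. Then
$\chi H_+=\chi H_+^*$ is a nonzero scalar, by comparison of degrees, and we
scale $\chi$ so that this scalar is $1$. It follows that $\chi=\chi^*$ and
$c_g=\ang{v,F^gv}^{-1}$.

Conversely, given a symmetric $\chi$, let $H$ be the difference of its
inverses in $L\laurser F$ and $L\laurser{F^{-1}}$. Then the constant term
of $PHQ^*$ defines a pairing $\ang{Pv,Qv}$ on $N(\chi)$ for which $v$ is
special. This formula shows that
\begin{equation}\label{eqisom}
\text{if }\chi=\alpha\psi\alpha^*,\text{ then }
A\alpha^*v\twoheadrightarrow N(\psi)\text{ preserves the pairings.}
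\end{equation}

If $\chi$ is principal then the pairing is perfect on $M(\chi)$, and the
spans of $Vv,\dots,V^gv$ and of $v,\dots,F^{g-1}v$ are isotropic. Replacing
the first family by the basis dual to the second gives a symplectic basis.
In it $F$ still has the form \eqref{eqmatrix}, with $B_\chi$ symplectic and
continuous in $\chi$.

A vector which is nearly special can be \emph{corrected}. Add to it the
vector $b$ determined by
\begin{equation}\label{eqcorrect}
\ang{b,F^jv}=
\begin{cases}-\ang{v,F^jv}&0<j<g,\\0&-g<j\le0\text{ or }j=g.\end{cases}
\end{equation}
This replaces $\ang{v,F^jv}$ by $\ang{b,F^jb}$ for $0<j<g$, and we iterate.

\begin{lemma}\label{lemnormal}
A pqp Dieudonn\'e module $M$ over $K$ with $a$-number at most one becomes
isometric, over a finite extension of $K$, to $M(\chi)$ for some principal
$\chi$.
\end{lemma}

\begin{proof}
First work over $\ol K$. If $M$ is local-local, then the first vector of a
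symplectic basis in Oort's normal form \cite[2.3]{oortnp} is special, with
$\ang{v,F^gv}$ a unit. By \eqref{eqisom}, replacing $\chi$ by
$(F-1)\chi(V-1)$ adds an ordinary summand of rank two and does not change
the local-local part. This gives the general case. The reduction of $v$
modulo $p$ is defined over a finite extension of $K$. Lift it over that
extension and correct it by \eqref{eqcorrect}.
\end{proof}

Let $v$ be a special generator of an isocrystal of slope $1/2$ and rank
$2m$, with gauge $w$ and symmetric polynomial $\psi$. Put
$y=\ord_p\ang{v,F^mv}$. The relation $\psi v=0$ gives
\[
\ord_p\ang{x,x'}\ge w(x)+w(x')+y-m/2,
\]
and the induced pairing of graded pieces is perfect. So the correction
\eqref{eqcorrect}, applied to a vector which fails to be special only at
levels $\ge\ell>0$, converges and is a move at level $\ell$.

Apply this to the constant isocrystal $N(F^m+V^m)$, whose isometry group is
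$U$. Let $U_0\subset U$ be the subgroup which preserves the gauge and acts
trivially on its graded pieces. In a twist by a representation with values
in $U_0$, the class $\ol v$ remains rational over $K$. Lifting and
correcting it, we see that every such twist has a special generator.

\begin{lemma}\label{lemmovesym}
Moves at level $\ell$ which keep $v$ special can change the digits of level
$\ell$ of $\psi$, at positions in $[0,m]$, by prescribed amounts, up to an
error bounded in terms of the digits of level zero.
\end{lemma}

\begin{proof}
Let $\zeta_j$ be the residue of $p^{-y-\ell-(j-m)/2}\ang{b,F^jv}$. The
$\zeta_j$ with $-m<j\le m$ and $j\equiv m+2\ell\bmod2$ are coordinates on
$E_\ell$. The vector $v+b$ is special up to higher levels exactly when
$\zeta_j=\sigma^j\zeta_{-j}$ for $0<j<m$, and it can then be corrected at
higher levels. So the free coordinates are those with $0\le j\le m$. They
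are as numerous as the digits in question. By Lemma \ref{lemmove} and the
formula for the leading coefficient, the change in these digits is given by
a matrix over $K[\sigma^{\pm1}]$ with finite kernel. Apply Lemma
\ref{lembounded}.
\end{proof}

\subsection{Construction of a deformation}

Fix an isoclinic $N_\lambda$ of slope $\lambda\le1/2$. If $\lambda=1/2$,
assume that it is polarized and has a special generator. Say that a
sequence of polynomials \emph{carries} $N_\lambda$ if each term has the
form $P\psi Q$, where $\lambda$ is not a slope of $P$ or $Q$, and $\psi$ is
the polynomial of a generator of $N_\lambda$ whose gauge is the same for
all terms. If $\lambda=1/2$ we require that $\psi$ be the symmetric
polynomial of a special generator, and that $Q=P^*$.

\begin{lemma}\label{lemcentral}
Let $\nu$ be symmetric, with a side $[x',x'']$ of slope $\lambda$ whose
width is the rank of $N_\lambda$. Let $\chi_0$ be principal, with polygon
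strictly above $\nu$ on $(0,2g)$. Then $\chi_0$ is the limit of a sequence
of principal polynomials with polygon $\nu$ which carries $N_\lambda$.
\end{lemma}

\begin{proof}
Let $\pi\in\idm$ be nonzero, and let $\calb$ be the group of symmetric
polynomials with $c_g=0$ and $c_0,\dots,c_{g-1}\in[\pi]W^+$. We construct
$\chi\in\chi_0+\calb$ one level at a time, as in Proposition
\ref{proplens}, and then let $\pi\to0$. The argument is easier now, since
the other slopes are unconstrained. Let $z\in K^\times$ be small.

Suppose $\lambda<1/2$, so that $x''\le g$. Take
$\chi=c\,\alpha\psi\beta F^{-g}$. Here $c$ is the leading coefficient of
$\chi_0$, $\psi$ is the polynomial of $[z]v$ for a generator $v$ of
$N_\lambda$, and $\alpha$ and $\beta$ are monic with the polygons of $\nu$
on $[0,x']$ and $[x'',2g]$. We use Lemma \ref{lemproduct}. At level zero,
choose $\alpha$ so that the digits of $\chi$ on $(0,x']$ are small, and
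nonzero at the vertices. Those on $(x',x'']$ are small because $z$ is.
Choose $\beta$ so that the remaining digits of level zero are those of an
element of $\chi_0+\calb$ with polygon $\nu$. At a positive level, first
change $\alpha$ to remove the error on $(0,x']$. Next, by Lemma
\ref{lemmove}, move $v$ so that the error on $(x',x'']$ is $O(z)$, and
absorb it into $\calb$. This affects no other position $\le x''$. Finally,
change $\beta$ to remove the error on $(x'',2g]$.

Suppose $\lambda=1/2$, so that $x'=g-m>0$. Put $y=\nu(x')$. Replacing the
special generator $v$ by some $F^iv$, we may assume that
$\ord_p\ang{v,F^mv}=y$. Take $\chi=\alpha\psi\alpha^*$, where $\psi$ is the
symmetric polynomial of $v$, and $\alpha$ has polygon $\nu|_{[0,x']}$ and
constant term $p^y[z]$, but need not be monic. By the convexity argument of
Lemma \ref{lemproduct}, for $0\le j\le m$ the digit of $\psi$ at $F^j$
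contributes to that of $\chi$ at $F^j$ with the factor $z^{1+p^j}$. The
nonconstant terms of $\alpha$ control the digits of $\chi$ on $[0,x')$
freely, and do not affect those of the same level on $[x',g]$. At level
zero, choose $\alpha$ so that $\chi$ has the leading digit of $\chi_0$ and
has small digits on $(0,x')$, nonzero at the vertices. At a positive level,
use Lemma \ref{lemmovesym} to make the error on $[x',g]$ small enough to be
absorbed, and then change $\alpha$ to remove the error on $[0,x')$.
Symmetry takes care of the remaining positions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thpqp}]
Open subgroups of $U$ act nontrivially and irreducibly on $D_{1/2}^m$. So
the implications (c)$\Rightarrow$(d)$\Rightarrow$(b)$\Rightarrow$(a) are
proved as before. Assume (a). By duality we may suppose that
$\lambda\le1/2$. Let $N_\lambda$ be the isocrystal of the representation to
be approximated.

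Choose a pqp deformation $G_1$ over $k\powser t$ with polygon $\nu_0$ and
generic $a$-number at most one. We are free to pull it back along finite
maps $k\powser t\to k\powser t$. By Lemmas \ref{lemnormal} and
\ref{lemadapted}, we may assume that its Dieudonn\'e module over $K$ is
$M(\chi_0)$, with $\chi_0$ principal and $N(\chi_0)$ constant.

Let $x$ be the largest $\xi_j\le g$. The slope filtration gives
$\chi_0=\alpha_0P$, where $\alpha_0$ is monic of degree $x$ with slopes
less than $1/2$. By symmetry $\alpha_0P\in A\alpha_0^*$. The slopes of
$\alpha_0^*$ exceed $1/2$, so $\alpha_0$ acts injectively on
$N(\alpha_0^*)$, and hence $P\in A\alpha_0^*$. Thus
$\chi_0=\alpha_0\psi_0\alpha_0^*$, where $p^{\nu(x)}\psi_0$ is principal.

Factor $\alpha_0$ according to the blocks in $[0,x]$. After a further base
change, Proposition \ref{proplens} applies to the factor of each lens, with
$\delta=[t^i]$. For a lens containing the side of slope $\lambda$, use the
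isocrystal constructed in the proof of Theorem \ref{thslope}. For the
others use constant isocrystals. Multiplying, we obtain a sequence
$\alpha\to\alpha_0$ with polygon $\nu|_{[0,x]}$.

If $[x,2g-x]$ is a lens, then Lemma \ref{lemcentral}, applied to
$p^{\nu(x)}\psi_0$, gives a sequence $\psi\to\psi_0$ with the polygon of
$\nu$ on that lens. Here we use $N_\lambda$ if the side of slope $\lambda$
lies in this lens, with its pairing divided by $p^{\nu(x)}$ when
$\lambda=1/2$. Otherwise we use a constant isocrystal for any one slope of
the lens which is less than $1/2$. If $[x,2g-x]$ is not a lens, put
$\psi=\psi_0$. In all cases, $\chi=\alpha\psi\alpha^*$ runs through a
sequence of principal polynomials with polygon $\nu$ which tends to
$\chi_0$ and carries $N_\lambda$.

The symplectic matrices $B_\chi B_{\chi_0}^{-1}$ tend to $1$. So for each
large $n$, Lemma \ref{lemdescend} applies to almost all terms of the
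sequence. It gives pqp deformations of $G_0$ with polygon $\nu$, whose
monodromy differs from that of $N(\chi)$ by automorphisms congruent to $1$
modulo $p^{n-c}$ on $M(\chi)\otimes W(\ol K)$.

Write $\chi=P\psi_\lambda Q$ as in the definition of carrying. This
identifies the part of slope $\lambda$ of $N(\chi)$ with $N_\lambda$,
isometrically if $\lambda=1/2$ by \eqref{eqisom}. Let $v_\lambda$ be the
component in $N_\lambda$ of the generator of $N(\chi)$. Then $Qv_\lambda$
defines the fixed gauge $w$. Since $\lambda$ is not a slope of $Q$, a
single monomial of $Q$ dominates on $N_\lambda$, so $v_\lambda$ defines $w$
up to a shift. The projection of $M(\chi)$ to $N_\lambda$ is the
Dieudonn\'e module generated by $v_\lambda$. It therefore lies between two
balls for $w$ whose radii have bounded ratio. Hence the
$\lambda$-monodromy of our deformations tends uniformly to that of
$N_\lambda$ as $n\to\infty$. Lemma \ref{lemreparam} completes the proof of
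(c).
\end{proof}

\appendix

\section{Artin--Schreier equations over $K$}

The first lemma is the reason for working over the perfect field $K$; it
is false for $\sigma-1$ on $k\laurser t$. The other two are standard in
nature.

\begin{lemma}\label{lembounded}
Let $\phi:K^d\to K^d$ be given by a matrix over $K[\sigma^{\pm1}]$, and
suppose that its kernel is finite. Then $K^d=\phi(K^d)+B$ for some bounded
set $B$.
\end{lemma}

\begin{proof}
The ring $K[\sigma^{\pm1}]$ is left and right Euclidean, and matrices over
it preserve boundedness. So we may diagonalize $\phi$, and assume that
$d=1$ and $\phi\ne0$. After composing with a unit,
$\phi=1-\sum_{j\ge1}c_j\sigma^{-j}$. Modulo the image of $\phi$, any $x$ is
congruent to $\sum c_jx^{1/p^j}$. This has absolute value at most
$C\max(1,|x|)^{1/p}$, where $C=\max(1,|c_j|)$. Iteration leads to a
representative of absolute value at most $2C^2$.
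\end{proof}

\begin{lemma}\label{lemreparam}
If $\rho$ is a uniform limit of monodromy representations of deformations
over the rings $k\powser{t^{1/p^m}}$, then it is a uniform limit of
monodromy representations of pullbacks of these deformations along
injective local $k$-algebra maps to $k\powser t$. The same holds for the
$\lambda$-monodromy.
\end{lemma}

\begin{proof}
The image of $\rho$ normalizes arbitrarily small compact open subgroups.
Modulo one of them, $\rho$ cuts out Galois extensions
$E/k\laurser{t^{1/p^m}}$ and $E'/k\laurser t$ with the same finite group
$\Gamma$. It suffices to find a continuous $\Gamma$-equivariant
$k$-embedding $E\to E'$.

By the theorem of Harbater, Katz and Gabber \cite{katzlg}, $\calo_E$ is the
complete local ring of a smooth $\Gamma$-curve $C/k$ at a fixed point $x$.
The equivariant $k$-morphisms $\operatorname{Spec}E'\to C$ are the rational
points of a twist of $C$ over $k\laurser t$. This twist is smooth and has
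the rational point $x$. By the implicit function theorem it has other
rational points arbitrarily near $x$, and these give the desired
embeddings.
\end{proof}

\begin{lemma}\label{lemfrattini}
Let $\Gamma$ be a compact $p$-adic Lie group having a normal pro-$p$
subgroup with finite cyclic quotient. Then there is a continuous surjection
$\gal(K)\to\Gamma$, and every continuous homomorphism $\gal(K)\to\Gamma$
close enough to it is also surjective.
\end{lemma}

\begin{proof}
Let $P$ be the pro-$p$ Sylow subgroup, and put $C=\Gamma/P$. The Frattini
subgroup $P'$ of $P$ is open, and a closed subgroup which maps onto
$\Gamma/P'$ is all of $\Gamma$. If $K'/K$ is cyclic with group $C$, then
$K'/(\sigma-1)K'$ contains every simple $\ff_p[C]$-module infinitely often.
So $\Gamma/P'=(P/P')\rtimes C$ is a quotient of $\gal(K)$. The surjection
lifts to $\Gamma$, because $\gal(K)$ has cohomological dimension one.
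\end{proof}

\end{document}
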